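\documentclass[a4paper,11pt]{article}
\usepackage{mathtools,amssymb,amsthm,bbm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\one}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\myS}{\mathrm{S}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title{Admissible and growth optimal inference on\\ probability forecast performance at arbitrary lags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Probability forecasts are often issued several periods before the event is observed. Henzi and Ziegel characterized the e-values for comparing two such forecasts on a single observation. At lags $h>1$, they and later authors split the data into $h$ subsequences, which divides the growth rate of the evidence by $h$. We extend the characterization to all lags and time horizons: the admissible e-processes are exactly the solutions of one linear delay recursion. The growth optimal e-value is a likelihood ratio against a null distribution that we construct, and a single admissible e-process attains the optimal growth rate under every stationary ergodic alternative. Near the null hypothesis, under boundedness and nondegeneracy conditions, this rate is the efficiency bound for weighted Diebold--Mariano tests. For independent outcomes we find it to first order, uniformly in $h$. The factor $h$ then disappears as long as $h$ does not exceed the reciprocal of the Kelly fraction.
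\end{abstract}

\section{Introduction}
Suppose that two forecasters announce, at each time $t$, probabilities $p_t$ and $q_t$ for a binary outcome $Y_{t+h}$. A user monitors their scores and wants to reject, as early as the data permit, the hypothesis that $p_t$ is always at least as good as $q_t$ given the information at time $t$. When $h>1$, as for rain five days ahead or a recession four quarters ahead, new forecasts arrive while earlier ones are still unresolved. Neighbouring score differences may then be strongly dependent even under the null hypothesis.

\citet{HZ} solved the problem for one observation. Their Theorem 3.1 shows that the relevant e-values form a family $1+\lambda X$, where $X$ is a normalized score difference, and their Theorem 3.2 finds the member with the largest expected logarithm. (We use the numbering of the arXiv version.) At lag one these e-values can be multiplied over time. \citet{Clerico24,Clerico26} has since proved, for conditional mean and more general finite-dimensional constraints at lag one, that such products dominate all e-processes; see also \citet{VW}.

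For $h>1$, Henzi and Ziegel multiply along each residue class modulo $h$ and average the $h$ products. All later constructions that we know of keep this split and change the way in which the products are merged or stopped. \citet{AHZ} average running maxima, \citet{CRa} calibrate p-values, and \citet{CRb} apply adjusters. \citet{GDZ} use the split for inflation forecasts at lags up to twelve. Each product sees one observation in $h$, so these methods gain at most $1/h$ of the one-period evidence per time step. The fixed-sample test of \citet{DM} pays only for the autocorrelation that is actually present. This raises the question of whether the factor $h$ is the price of sequential validity.

We answer it by describing all valid procedures. With $R_t=1+X_t$ the gross return of a bet against $p_t$, the admissible e-processes are exactly the solutions of
\[
V_t=(1-\lambda_{t-1})V_{t-1}+\lambda_{t-h}R_{t-h}V_{t-h},\qquad V_1=1,
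\]
for adapted $\lambda_t\in[0,1]$ (Theorem \ref{thm:class}). The recursion runs all bets from one account, whereas the split uses $h$ accounts that never exchange money. We then identify the growth optimal e-value (Theorem \ref{thm:grow}) and construct one e-process with the optimal almost sure growth rate under every stationary ergodic law (Theorem \ref{thm:rate}). An explicit member of the class gives an anytime-valid form of the Diebold--Mariano statistic (Theorem \ref{thm:path}), and rules of this kind are locally optimal (Theorem \ref{thm:local}). For independent outcomes, inserting the optimal one-period fraction $\lambda^*$ of Henzi and Ziegel into the recursion already improves the divisor $h$ to $1+(h-1)\lambda^*$ (Theorem \ref{thm:iid}).

Several of our tools have a history. The duality between growth and Kullback--Leibler divergence is developed by \citet{GHK} and \citet{LRR}, and for growth rates in i.i.d.\ models by \citet{RR}. The proof of Theorem \ref{thm:rate} adapts arguments of \citet{AC} and \citet{Algoet} to capital that is temporarily locked up; growth under such frictions is also studied in von Neumann--Gale models \citep{BET}. Adding a stopping decision to the filtration is a device from the robust pricing of American options \citep{HN}. Analytic sets were used to select Borel bets by \citet{Clerico26}. \citet{HBG} study the positivity of a related delay equation for wealth.

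Our results have limits. They concern conditional dominance, and not the weaker hypothesis on average score differences of \citet{CRa}. The optimal rate is given in general by a limit, which we evaluate only near the null hypothesis and in special cases. The universal e-process is a countable mixture for which we give no speed of convergence. The rules in Theorems \ref{thm:path} and \ref{thm:iid} are the ones meant for practical use. All proofs are in Appendix \ref{app}.

\section{Preliminaries}

\subsection{Score differences as bets}
Let $\myS$ be a consistent scoring function in the mixture form of \citet{Schervish},
\[
\myS(p,y)=\int_{(0,1)}(\theta-y)\{\one(p>\theta)-\one(y>\theta)\}\,d\nu(\theta),
\]
with $\nu$ locally finite. The data at time $t$ are $\xi_t=(Y_t,p_t,q_t,c_t,Z_t)$. Here $p_t,q_t\in(0,1)$ are forecasts for $Y_{t+h}\in\{0,1\}$, the variable $c_t\in\{0,1\}$ says whether they are to be compared, and $Z_t$ is an optional covariate in a standard Borel space. We write $\Xi$ for the range of $\xi_t$ and call $\xi^t=(\xi_1,\dots,\xi_t)$ a history.

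Put $\Delta_t=[\min(p_t,q_t),\max(p_t,q_t))$, and call $t$ \emph{active} if $c_t=1$ and $\nu(\Delta_t)>0$. For active $t$, let $\bar\theta_t=\int_{\Delta_t}\theta\,d\nu(\theta)/\nu(\Delta_t)$ and
\[
(J_t,\kappa_t)=\begin{cases}(Y_{t+h},\ \bar\theta_t),&p_t<q_t,\\ (1-Y_{t+h},\ 1-\bar\theta_t),&p_t>q_t.\end{cases}
\]
Then $\kappa_t\in(0,1)$, and the score difference is
\begin{equation}\label{eq:d}
d_t=\myS(p_t,Y_{t+h})-\myS(q_t,Y_{t+h})=\nu(\Delta_t)(J_t-\kappa_t).
\end{equation}
Define $R_t=J_t/\kappa_t$ at active times, $R_t=0$ otherwise, and $X_t=R_t-1$. A unit stake placed at time $t$ returns $R_t$ at time $t+h$. The e-values of \citet[Theorem 3.1]{HZ} are $1+\lambda X_t$.

\subsection{Hypotheses and e-processes}
A \emph{null model} is a probability space with a filtration $(\F_t)$ and an adapted sequence $(\xi_t)$ such that
\begin{equation}\label{eq:null}
\E(R_t\mid\F_t)\le1\quad\text{a.s.},\qquad t\in\mathbb N.
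\end{equation}
By \eqref{eq:d}, this is the hypothesis $\Hy_{\myS;c}$ of Henzi and Ziegel. Their hypothesis of dominance under all scores is also of the form \eqref{eq:null}, with $\bar\theta_t$ replaced by $p_t$ and with $t$ active when $c_t=1$ and $p_t\ne q_t$. Our results cover both. Let $\Hy$ be the set of laws of $(\xi_t)$ in null models. By the tower property, these are the laws that satisfy \eqref{eq:null} in the natural filtration.

An \emph{e-value at time $T$} is a nonnegative Borel function $E$ of $\xi^T$ with $\E_\PP(E)\le1$ for all $\PP\in\Hy$. A \emph{sequential test of level $\alpha$} is a stopping time $\tau$ of the natural filtration with $\PP(\tau<\infty)\le\alpha$ for all $\PP\in\Hy$. An \emph{e-process} is a sequence of nonnegative Borel functions $e_t=e_t(\xi^t)$ with $\E(e_\tau)\le1$ in every null model and for every bounded stopping time $\tau$ of that model. The first time at which an e-process reaches $1/\alpha$ is a test of level $\alpha$. An e-process is \emph{admissible} if no other e-process is at least as large at every history.

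As in \citet{HZ}, the filtration may contain more than the recorded data, so the decision to stop may use outside information. This has no effect on the definitions of e-values and tests. It does matter for e-processes, as we show after Corollary \ref{cor:class}.

\section{E-values for forecast dominance at arbitrary lags}

\subsection{Admissible e-processes}\label{sec:class}
A \emph{betting rule} is a sequence of Borel functions $\lambda_t=\lambda_t(\xi^t)\in[0,1]$ that vanish at inactive times. Its \emph{cash process} is
\begin{equation}\label{eq:rec}
V_1=1,\qquad V_t=(1-\lambda_{t-1})V_{t-1}+\lambda_{t-h}R_{t-h}V_{t-h},\quad t\ge2,
\end{equation}
where the last term is absent for $t\le h$. At time $t$ the user collects the return of the bet made at $t-h$, holds cash $V_t$, and stakes $a_t=\lambda_tV_t$. With $a_s=0$ for $s\le0$, the \emph{settled capital} $W_t$ and the cash satisfy
\begin{equation}\label{eq:W}
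W_t=1+\sum_{s\le t-h}a_sX_s,\qquad V_t=W_t-\sum_{t-h<s<t}a_s .
\end{equation}
Conversely, nonnegative Borel stakes that vanish at inactive times come from a betting rule if and only if they are \emph{feasible}, meaning that
\begin{equation}\label{eq:feas}
\sum_{t-h<s\le t}a_s\le W_t\quad\text{for all }t.
\end{equation}
Since \eqref{eq:W} is affine in the stakes, mixtures of cash processes are cash processes.

\begin{theorem}\label{thm:class}
Let $h\ge1$.
\begin{itemize}
\item[(i)] The cash process of every betting rule is an e-process.
\item[(ii)] For every e-process $(e_t)$ there is a betting rule with $V_t\ge e_t$ for all $t$ and all histories.
\item[(iii)] An e-process is admissible if and only if it is the cash process of a betting rule.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:class}
A nonnegative Borel function $E$ of $\xi^T$ is an e-value if and only if $E\le W_T$ for some betting rule. For every sequential test $\tau$ of level $\alpha$, there is a betting rule whose cash reaches $1/\alpha$ no later than $\tau$, on every data sequence.
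\end{corollary}

For $T=h+1$ we have $W_T=1+\lambda_1X_1$, which is the family of \citet[Theorem 3.1]{HZ}. For $h=1$, recursion \eqref{eq:rec} is the usual product. For $h>1$, the cash process need not be a supermartingale under the null hypothesis. It is nevertheless valid at all stopping times, with no further correction.

The average of Henzi and Ziegel is $h^{-1}\sum_{k=1}^hM^{[k]}_t$, where
\[
M^{[k]}_t=\prod_{s\le t-h,\ s\equiv k\ (\mathrm{mod}\ h)}(1+\lambda_sX_s).
\]
It is the settled capital of an equal mixture of $h$ rules, each of which bets in one residue class only.

Part (ii) fails for $h=2$ if validity is required only at stopping times of the natural filtration. Fix $\xi^\circ\in\Xi$, and let $e_2=\one(\xi_2=\xi^\circ)$, $e_3=R_1e_2$, and $e_t=0$ otherwise. On $\{\xi_2=\xi^\circ\}$, the decision whether to stop at time $2$ is a function of $\xi_1$, so $\E(e_\tau)\le1$. But $V_2\ge e_2$ forces $a_1=0$ and hence $V_3\le1$, while $e_3$ can exceed $1$.

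\subsection{Growth optimality}\label{sec:growth}
Let $\KL_T(\Q,\PP)$ be the Kullback--Leibler divergence between the laws of $\xi^T$ under $\Q$ and $\PP$. The next result extends \citet[Theorem 3.2]{HZ} from one observation to any lag and horizon. \citet{LRR} prove such a duality for arbitrary hypotheses, over an enlarged set of sub-probability measures. Here the minimum is attained within $\Hy$ itself.

\begin{theorem}\label{thm:grow}
Let $\Q$ be any law of $(\xi_t)$ with $\E_\Q(\log^+R_t)<\infty$ for $t\le T-h$. Among all e-values $E$ at time $T$, the quantity $\E_\Q(\log E)$ has a $\Q$-almost surely unique maximizer $W_T^*$, which is the settled capital of a betting rule. There is a $\PP^*\in\Hy$ such that $W_T^*=d\Q/d\PP^*$ on $\sigma(\xi^T)$, and
\[
\E_\Q(\log W_T^*)=\KL_T(\Q,\PP^*)=\min_{\PP\in\Hy}\KL_T(\Q,\PP).
\]
\end{theorem}

The rule in Theorem \ref{thm:grow} depends on $\Q$ and $T$. Asymptotically, neither needs to be known.

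\begin{theorem}\label{thm:rate}
There is one betting rule, with cash process $V^\circ$, such that the following holds for every stationary ergodic law $\Q$ of $(\xi_t)$.
\begin{itemize}
\item[(i)] The limit $\rho_h=\lim_{T\to\infty}T^{-1}\inf_{\PP\in\Hy}\KL_T(\Q,\PP)$ exists in $[0,\infty]$.
\item[(ii)] $t^{-1}\log V_t^\circ\to\rho_h$ almost surely.
\item[(iii)] If $E_t$ is an e-value at time $t$ for each $t$, then $\limsup_t t^{-1}\log E_t\le\rho_h$ almost surely.
\item[(iv)] Let $0<\rho_h<\infty$ and $\alpha\to0$. The test $\tau^\circ_\alpha=\inf\{t:V^\circ_t\ge1/\alpha\}$ satisfies $\tau^\circ_\alpha/\log(1/\alpha)\to1/\rho_h$ almost surely. Any tests $\tau_\alpha$ of level $\alpha$ satisfy $\Q\{\tau_\alpha\le r\log(1/\alpha)\}\to0$ for every $r<1/\rho_h$.
\end{itemize}
\end{theorem}

To compare $\rho_h$ with the existing methods, extend the stationary sequence to $t\in\mathbb Z$. Let $\Theta$ be the shift and $\G_t=\sigma(\xi_s:s\le t)$. At active times put
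\[
\pi_t=\Q(J_t=1\mid\G_t),\qquad \lambda_t^*=\frac{(\pi_t-\kappa_t)^+}{1-\kappa_t},
\]
and put $\lambda_t^*=0$ otherwise. Then $\ell_t=\log(1+\lambda_t^*X_t)$ is the logarithm of the optimal one-period e-value of Henzi and Ziegel. Write $\gamma=\E_\Q(\ell_1)$.

\begin{proposition}\label{prop:split}
Let $\Q$ be stationary and ergodic with $\E_\Q(\log^+R_1)<\infty$. Then $\rho_h\ge\gamma/h$. If $h\ge2$, the inequality is strict unless
\begin{equation}\label{eq:tight}
\sup_n\E_\Q\Big|\sum_{i=0}^{n-1}(\ell_{1+ih}-\ell_{2+ih})\Big|\le2(\gamma+\log h).
\end{equation}
If $\Theta^h$ is ergodic, then for any choice of the fractions $\lambda_t$,
\[
\limsup_{t\to\infty}\ t^{-1}\log\max_{k\le h,\,s\le t}M_s^{[k]}\le\gamma/h\quad\text{almost surely}.
\]
\end{proposition}

Averages of the $M^{[k]}$, of their running maxima, or of adjusted or calibrated versions of these are bounded by a constant multiple of the last maximum. Their rate is therefore at most $\gamma/h$. Condition \eqref{eq:tight} fails whenever its sums obey a nondegenerate central limit theorem, and all these methods are then strictly suboptimal.

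\subsection{Relation to the Diebold--Mariano test}\label{sec:dm}
A simple rule is to stake a small fraction of the settled capital.

\begin{theorem}\label{thm:path}
Let $0<\beta\le1/(4h)$. Let $f_t=f_t(\xi^t)\ge0$ be Borel and zero at inactive times, and suppose that $x_t=f_tX_t$ satisfies $|x_t|\le\beta$ for both values of $Y_{t+h}$. Then the stakes $a_t=f_tW_t$ are feasible, $V_t\ge W_t/2$, and for every $n$ and every data sequence,
\[
\bigg|\log W_{n+h}-\sum_{t=1}^nx_t+\frac12\sum_{\substack{1\le s,t\le n\\|s-t|<h}}x_sx_t\bigg|\le12h^2\beta^2\sum_{t=1}^n|x_t|.
\]
\end{theorem}

For the Brier score with $c_t\equiv1$, we may take $x_t=\beta d_t$. Put $s_n=\sum_{t\le n}d_t$ and $v_n=\sum_{s,t\le n,\,|s-t|<h}d_sd_t$. Then
\[
e_{n+h}=\tfrac12\exp\Big(\beta s_n-\tfrac12\beta^2v_n-12h^2\beta^3\sum_{t\le n}|d_t|\Big),
\]
with $e_t=1/2$ for $t\le h$, is an e-process. When $v_n>0$, the ratio $s_n/\sqrt{v_n}$ is the Diebold--Mariano statistic with uncentred autocovariances up to lag $h-1$. The first two terms in the exponent equal half its square at $\beta=s_n/v_n$. The variance estimator thus comes out of the recursion, and no assumption on the data is needed.

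We now show that such rules are optimal near the null hypothesis. Fix a stationary ergodic process $(Y_t,Z_t)_{t\in\mathbb Z}$. For small $\varepsilon>0$, let $p_t^\varepsilon,q_t^\varepsilon$ be time-invariant measurable functions of its past up to $t$. Suppose that all times are active and that the sign of $q_t^\varepsilon-p_t^\varepsilon$ does not depend on $\varepsilon$. Then $\G_t$, $J_t$ and $\pi_t$ do not depend on $\varepsilon$ either. Assume that $\pi_t$ is bounded away from $0$ and $1$, and that
\[
\kappa_t^\varepsilon=\pi_t/(1+\varepsilon m_t),\qquad\text{that is,}\qquad \E(X^\varepsilon_t\mid\G_t)=\varepsilon m_t,
\]
for a bounded $\G_0$-measurable $m_0$ and $m_t=m_0\circ\Theta^t$. Let $U_t=J_t/\pi_t-1$, and let $\mathcal C$ be the cone of bounded, nonnegative, $\G_0$-measurable weights. For $g\in\mathcal C$ write $g_t=g\circ\Theta^t$, and define
\[
\sigma^2(g)=\sum_{|j|<h}\E(g_0U_0\,g_jU_j),\qquad I=\sup_{g\in\mathcal C}\big\{\E(gm_0)-\tfrac12\sigma^2(g)\big\}\in[0,\infty].
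\]

\begin{theorem}\label{thm:local}
In this setting, suppose that no nonzero $g\in\mathcal C$ has $\E(gm_0)=\sigma^2(g)=0$. Then the optimal rate satisfies $\rho_h(\varepsilon)/\varepsilon^2\to I$ as $\varepsilon\to0$.
\end{theorem}

The quantity $\sigma^2(g)$ is the long-run variance of $g_tU_t$. By rescaling $g$, we see that $2I$ is the supremum of $\{\E(gm_0)\}^2/\sigma^2(g)$ over weights with $\E(gm_0)>0$, or zero if there are none. The assumption only excludes the ratio $0/0$, and it holds automatically if $m_0>0$ almost surely. The ratio is the usual efficacy of a Diebold--Mariano test with weights as in \citet{GW}. Hence $2I$ is the one-sided analogue of the efficiency bound for multiperiod conditional moment restrictions \citep{Hansen,HHO}.

For comparison, a Taylor expansion gives
\[
\gamma(\varepsilon)/\varepsilon^2\to I_1=\tfrac12\E\{(m_0^+)^2\pi_0/(1-\pi_0)\},
\]
so the split achieves at most $I_1/h$ when $\Theta^h$ is ergodic. If $\E(U_t\mid\G_{t+h-1})=0$, the cross terms in $\sigma^2(g)$ vanish and $I=I_1$. The whole factor $h$ is then recovered.

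\section{Examples}

\subsection{Independent outcomes}
Let the forecasts be constant, all times active, and covariates absent. Suppose that the $Y_t$ are independent and identically distributed, with $\Q(J_t=1)=\pi\in(\kappa,1)$. Then
\[
\lambda^*=\frac{\pi-\kappa}{1-\kappa},\qquad\gamma=\pi\log\frac\pi\kappa+(1-\pi)\log\frac{1-\pi}{1-\kappa}.
\]
The null hypothesis still allows arbitrary dependence between overlapping forecasts.

\begin{theorem}\label{thm:iid}
\begin{itemize}
\item[(i)] The rule $\lambda_t\equiv\lambda^*$ satisfies, for all $t\ge1$,
\[
\E_\Q(\log V_t)\ge\frac{(t-h)\gamma}{1+(h-1)\lambda^*}+(h-1)\log(1-\lambda^*).
\]
Moreover, $\gamma/\{1+(h-1)\lambda^*\}\le\rho_h\le\min\{\gamma,\,h^{-1}\log(\pi/\kappa)\}$.
\item[(ii)] Let $\Phi(x)=1$ for $x\le1$ and $\Phi(x)=(2x-1)/x^2$ for $x>1$. For fixed $\kappa$,
\[
\lim_{\pi\downarrow\kappa}\ \sup_{h\ge1}\bigg|\frac{\rho_h}{\gamma\,\Phi(h\lambda^*)}-1\bigg|=0.
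\]
\end{itemize}
\end{theorem}

For $\kappa=0.5$ and $\pi=0.55$, the constant rule grows more than $3.5$ times as fast as the best split at $h=5$, and more than $5.7$ times as fast at $h=12$. Part (ii) locates the lag at which delay begins to cost evidence. To first order there is no loss until $h=1/\lambda^*$, where the open Kelly bets use up the whole capital.

\subsection{Dependent outcomes}
The rate $\rho_h$ is not determined by the one-period quantity $\gamma$. In the next two examples the forecasts are again constant. Time is cut into independent blocks of length $h$, with a uniformly random phase that is recorded in $Z_t$.

First, let $J_t$ be constant on each block, with success probability $\pi>\kappa$. The same process with success probability $\kappa$ belongs to $\Hy$, and its divergence from the alternative up to time $T$ is at most $(T/h+2)\gamma$. Thus $\rho_h=\gamma/h$, and the lower bound in Proposition \ref{prop:split} cannot be improved in general.

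Second, let $h=2$ and $\kappa=1/2$. Let a block equal $(1,1)$ with probability $\mu$, and $(1,0)$ or $(0,1)$ with probability $(1-\mu)/2$ each. Stake half of the capital on each member of every second block. The capital never falls over such a block, and it doubles with probability $\mu$. So $\rho_2\ge(\mu/4)\log2$, whereas $\gamma\sim\mu^2/2$ as $\mu\to0$. The gain over $\gamma/h$ is therefore unbounded even at lag two.

\begin{thebibliography}{99}\small
\bibitem[Algoet(1992)]{Algoet} P.~Algoet. Universal schemes for prediction, gambling and portfolio selection. \emph{Ann. Probab.}, 20, 1992.
\bibitem[Algoet and Cover(1988)]{AC} P.~H. Algoet and T.~M. Cover. Asymptotic optimality and asymptotic equipartition properties of log-optimum investment. \emph{Ann. Probab.}, 16, 1988.
\bibitem[Arnold et~al.(2023)]{AHZ} S.~Arnold, A.~Henzi, and J.~F. Ziegel. Sequentially valid tests for forecast calibration. \emph{Ann. Appl. Stat.}, 17, 2023.
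\bibitem[Bahsoun et~al.(2009)]{BET} W.~Bahsoun, I.~V. Evstigneev, and M.~I. Taksar. Growth-optimal investments and numeraire portfolios under transaction costs: An analysis based on the von Neumann--Gale model. arXiv:0909.4730, 2009.
\bibitem[Choe and Ramdas(2024a)]{CRa} Y.~J. Choe and A.~Ramdas. Comparing sequential forecasters. \emph{Oper. Res.}, 72, 2024a.
\bibitem[Choe and Ramdas(2024b)]{CRb} Y.~J. Choe and A.~Ramdas. Combining evidence across filtrations. arXiv:2402.09698, 2024b.
\bibitem[Clerico(2024)]{Clerico24} E.~Clerico. On the optimality of coin-betting for mean estimation. arXiv:2412.02640, 2024.
\bibitem[Clerico(2026)]{Clerico26} E.~Clerico. Sequential testing of conditionally constrained hypotheses. arXiv:2606.06769, 2026.
\bibitem[Diebold and Mariano(1995)]{DM} F.~X. Diebold and R.~S. Mariano. Comparing predictive accuracy. \emph{J. Bus. Econ. Stat.}, 13, 1995.
\bibitem[Giacomini and White(2006)]{GW} R.~Giacomini and H.~White. Tests of conditional predictive ability. \emph{Econometrica}, 74, 2006.
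\bibitem[Gordin(1969)]{Gordin} M.~I. Gordin. The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.}, 10, 1969.
\bibitem[Grob et~al.(2026)]{GDZ} A.~Grob, M.~Daniele, and J.~Ziegel. Sequentially valid inference for probabilistic inflation forecasts. arXiv:2608.23064, 2026.
\bibitem[Gr\"unwald et~al.(2024)]{GHK} P.~Gr\"unwald, R.~de~Heide, and W.~M. Koolen. Safe testing. \emph{J. R. Stat. Soc. Ser. B}, 86, 2024.
\bibitem[Hansen(1985)]{Hansen} L.~P. Hansen. A method for calculating bounds on the asymptotic covariance matrices of generalized method of moments estimators. \emph{J. Econometrics}, 30, 1985.
\bibitem[Hansen et~al.(1988)]{HHO} L.~P. Hansen, J.~C. Heaton, and M.~Ogaki. Efficiency bounds implied by multiperiod conditional moment restrictions. \emph{J. Amer. Statist. Assoc.}, 83, 1988.
\bibitem[Henzi and Ziegel(2022)]{HZ} A.~Henzi and J.~F. Ziegel. Valid sequential inference on probability forecast performance. \emph{Biometrika}, 109, 2022. arXiv:2103.08402.
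\bibitem[Hobson and Neuberger(2017)]{HN} D.~Hobson and A.~Neuberger. Model uncertainty and the pricing of American options. \emph{Finance Stoch.}, 21, 2017.
\bibitem[Hsieh et~al.(2019)]{HBG} C.-H. Hsieh, B.~R. Barmish, and J.~A. Gubner. On positive solutions of a delay equation arising when trading in financial markets. arXiv:1901.02480, 2019.
\bibitem[Kechris(1995)]{Kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem[Larsson et~al.(2025)]{LRR} M.~Larsson, A.~Ramdas, and J.~Ruf. The numeraire e-variable and reverse information projection. \emph{Ann. Statist.}, 53, 2025.
\bibitem[Ram and Ramdas(2026)]{RR} A.~Ram and A.~Ramdas. The optimal betting wealth growth rate. arXiv:2604.25280, 2026.
\bibitem[Schervish(1989)]{Schervish} M.~J. Schervish. A general method for comparing probability assessors. \emph{Ann. Statist.}, 17, 1989.
\bibitem[Vovk and Wang(2024)]{VW} V.~Vovk and R.~Wang. Merging sequential e-values via martingales. \emph{Electron. J. Stat.}, 18, 2024.
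\end{thebibliography}

\appendix
\section{Proofs}\label{app}

\subsection{Proofs in Section \ref{sec:class}}
By \eqref{eq:feas}, feasible stakes satisfy $a_{t-h}\le W_{t-1}$. Hence $W_t\le W_{t-1}\max(1,R_{t-h})$, and
\begin{equation}\label{eq:Pi}
a_t\le V_t\le W_t\le\Pi_t:=\prod_{1\le s\le t-h}\max(1,R_s).
\end{equation}
The \emph{losing continuation} of a possibly empty history appends data with fixed values of $(p,q,c,Z)$, and chooses each new outcome $Y_t$ with $t>h$ so that $R_{t-h}=0$. Any remaining freedom is resolved by taking $Y_t=0$. This defines a Borel map.

\begin{proof}[Proof of Theorem \ref{thm:class}]
(i) Since $R_s\ge0$, we have $V_t\le1+\sum_{s<t}a_sX_s$. By \eqref{eq:null} and induction, all $a_s$ and $a_sX_s$ are integrable. For a bounded stopping time $\tau$, the variable $a_s\one(s<\tau)$ is nonnegative and $\F_s$-measurable. Therefore
\[
\E(V_\tau)\le1+\sum_s\E\{a_s\one(s<\tau)X_s\}\le1.
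\]

(ii) Regard $e$ as a function on histories $x$, and write $|x|$ for the length of $x$. For an arbitrary function $a\ge0$ on histories, define $V^a$ by \eqref{eq:W}. Then $V^a(x)=1+\sum_uA(x,u)a(u)$, where
\[
A(x,u)=R_s(x)\one(|x|\ge s+h)-1
\]
if $u$ is a proper prefix of $x$ of length $s\ge1$, and $A(x,u)=0$ otherwise.

\emph{Step 1: finitely many histories.} Let $\mathcal T$ be a finite set of histories, and suppose that no $a\ge0$ satisfies $V^a\ge e$ on $\mathcal T$. By Farkas' lemma, there is a probability vector $w$ on $\mathcal T$ with
\begin{equation}\label{eq:farkas}
\sum_xw(x)e(x)>1,\qquad\sum_xw(x)A(x,u)\le0\quad\text{for all }u.
\end{equation}
Draw $x$ from $w$, let $\tau=|x|$, and let $(\xi_t)$ be the losing continuation of $x$. In the filtration $\F_t=\sigma\{\xi^t,\min(\tau,t+1)\}$, the variable $\tau$ is a bounded stopping time.

On the atoms of $\F_s$ contained in $\{\tau\le s\}$, we have $R_s=0$. The other atoms are the sets $\{\tau>s,\ \xi^s=u\}$. On such a set $X_s=A(x,u)$, and outside it $A(x,u)=0$. The second part of \eqref{eq:farkas} thus shows that we have built a null model. The first part says that $\E(e_\tau)>1$, a contradiction.

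\emph{Step 2: all histories.} Let $\mathcal T_0$ be finite and closed under prefixes. Add the one-step losing continuation $x'$ of each $x\in\mathcal T_0$, and apply Step 1. Since $V^a(x)-a(x)=V^a(x')\ge0$, the stakes are feasible along the histories in $\mathcal T_0$. So $a\le\Pi$ on $\mathcal T_0$ by \eqref{eq:Pi}, and we may set $a=0$ elsewhere. Each constraint $V^a(x)\ge e(x)$ is closed in the compact space $\prod_x[0,\Pi(x)]$. Hence the set $\mathcal S$ of points in this space that satisfy all constraints is nonempty.

\emph{Step 3: Borel stakes.} Suppose that Borel functions $a_1,\dots,a_{t-1}$ on the histories of lengths $1,\dots,t-1$ have been chosen and extend to a member of $\mathcal S$. Fix $x\in\Xi^t$. Consider the constraints at the proper extensions of $x$, together with the bounds $0\le a\le\Pi$. Their unknowns are the values of $a$ at $x$ and at its extensions. The solution set is nonempty, compact and convex, so the possible values of $a(x)$ form an interval $[l(x),u(x)]$. Different $x$ involve disjoint unknowns. Thus for any $a_t$ with $l\le a_t\le u$, the functions $a_1,\dots,a_t$ again extend to a member of $\mathcal S$.

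Let $r$ be rational. By compactness, $l(x)>r$ holds if and only if there are finitely many extensions of $x$ whose constraints, together with the bounds and $a(x)\le r$, have no solution. Fix the number and lengths of these extensions and the pattern of coincidences among their prefixes. There are countably many such choices, and each is a Borel condition. For each choice we have a finite linear system of fixed format with Borel coefficients, whose insolvability is a Borel condition by Fourier--Motzkin elimination. Hence $\{l>r\}$ is analytic, and likewise $\{u<r\}$.

Disjoint analytic sets are separated by a Borel set \citep[Theorem 14.7]{Kechris}. So there are Borel sets $B_r\supseteq\{l>r\}$ disjoint from $\{u<r\}$. The function $a_t(x)=\sup\{r:x\in B_r\}$ is Borel and lies in $[l(x),u(x)]$.

Induction on $t$ gives Borel stakes with $V^a\ge e$ everywhere, because each constraint involves finitely many lengths. They are feasible by the argument in Step 2. Finally, cancel the stakes at inactive times. There $R_t=0$, so this can only increase the cash.

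(iii) By (i) and (ii), an admissible e-process is a cash process. For the converse, it suffices by (ii) to show that two rules with $V'\ge V$ everywhere have the same stakes.

Suppose not. Put $\delta=a'-a$, and take a shortest history, of length $t_0$, at which $\delta\ne0$. Time $t_0$ is then active. Continue the history by repeating $(p,q,c,Z)$ from time $t_0$, so that $\kappa_s=\kappa$ is constant for $s\ge t_0$, and put $b=1/\kappa-1>0$. For $s\ge t_0$, choose $Y_{s+h}$ so that $J_s=1$ exactly when $\delta_s<0$. Along this sequence,
\[
L_t:=W_t-W'_t=\sum_{t_0\le s\le t-h}(\delta_s^++b\,\delta_s^-)
\]
is nondecreasing, and it is positive for $t\ge t_0+h$. From $V'_t\ge V_t$ and \eqref{eq:W},
\[
L_t\le\sum_{t-h<s<t}\delta_s^-\le(L_{t+h-1}-L_t)/b .
\]
So $L_{t+h-1}\ge L_t/\kappa$. For $h=1$ this is already a contradiction. For $h>1$, it forces $L_t$ to grow at least like $\kappa^{-t/(h-1)}$. But $L_t\le W_t$, and \eqref{eq:feas} gives $W_{t+h}\le W_t/\kappa$ for $t\ge t_0+h$. Thus $L_t=O(\kappa^{-t/h})$, a contradiction.
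\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Cancelling the stakes after $T-h$ leaves $W_T$ unchanged and makes it equal to $V_T$. So $W_T$ is an e-value. Conversely, if $E$ is an e-value, then $e_t=E\one(t=T)$ is an e-process, whence $E\le V_T\le W_T$ for some rule. For a test $\tau$, apply Theorem \ref{thm:class}(ii) to the e-process $e_t=\one(\tau\le t)/\alpha$.
\end{proof}

\subsection{Proofs in Section \ref{sec:growth}}
Expectations are under $\Q$ unless indicated otherwise. In the two lemmas, stakes may be adapted to any filtration $(\F_t)$ to which $(\xi_t)$ is adapted. We put $V_t=W_t=1$ and $\lambda_t=0$ for $t\le0$.

\begin{lemma}\label{lem:back}
Fix $T$, and suppose that $\lambda_t=0$ for $t>T-h$. Define $G_T=1$ and $G_t=(1-\lambda_t)G_{t+1}+\lambda_tR_tG_{t+h}$ for $t<T$, omitting terms with zero coefficient. Then for $u\le T$,
\[
W_T=V_uG_u+\sum_{u-h<s<u}a_sR_sG_{s+h}.
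\]
In particular, $G_u$ is the capital at time $T$ of a user who starts with unit cash at time $u$ and follows the fractions $\lambda_t$ from then on.
\end{lemma}

\begin{proof}
We have $V_uG_u=(V_u-a_u)G_{u+1}+a_uR_uG_{u+h}$ and $V_{u+1}=V_u-a_u+a_{u+1-h}R_{u+1-h}$. So the right-hand side does not change when $u$ is increased by one. At $u=T$ it equals $V_T=W_T$.
\end{proof}

\begin{lemma}\label{lem:num}
Suppose that $\E(\log^+R_t)<\infty$ for $1\le t\le T-h$. Let $\mathcal K$ be the set of the $W_T$ generated by feasible adapted stakes. Then $\E(\log W)$ has an almost surely unique maximizer $W^*>0$ in $\mathcal K$, and $\E(W/W^*\mid\F_1)\le1$ for all $W\in\mathcal K$.
\end{lemma}

\begin{proof}
By \eqref{eq:Pi}, the stakes up to time $T-h$ are bounded by $\Pi_T$, and $\log\Pi_T$ is integrable. The stake vectors of a maximizing sequence are bounded in $L^2(\Pi_T^{-2}d\Q)$. By Mazur's lemma, convex combinations of their tails converge almost surely along a subsequence. The limit is adapted, and it is feasible after a change on a null set. Concavity and the reverse Fatou lemma show that it gives a maximizer $W^*$. Since $\E(\log W^*)\ge0$, we have $W^*>0$. Uniqueness follows from strict concavity.

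For $W\in\mathcal K$ and $0<r\le1/2$, optimality gives $\E[r^{-1}\log\{1+r(W/W^*-1)\}]\le0$. The integrand is bounded below and increases to $W/W^*-1$ as $r\downarrow0$. So $\E(W/W^*)\le1$. Apply this to $W\one_F+W^*\one_{F^c}\in\mathcal K$, for $F\in\F_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grow}]
Let $\F_t=\sigma(\xi^t)$. Existence and uniqueness of $W_T^*$ follow from Corollary \ref{cor:class} and Lemma \ref{lem:num}. Define $A_T=1/W_T^*$ and, for $1\le t<T$,
\[
A_t=\max\{\E(A_{t+1}\mid\F_t),\ \E(R_tA_{t+h}\mid\F_t)\},
\]
where the second entry is omitted if $t+h>T$. Consider the rule with $\lambda_t=1$ if the second entry is strictly larger than the first, and $\lambda_t=0$ otherwise. In the notation of Lemma \ref{lem:back}, backward induction gives $\E(G_tA_T\mid\F_t)=A_t$. Thus $\E(A_1)=\E(G_1/W_T^*)\le1$ by Lemma \ref{lem:num}.

Put $\zeta_0=1-\E(A_1)$, $\zeta_T=A_T$, and $\zeta_u=A_u-\E(A_{u+1}\mid\F_u)$ for $1\le u<T$. These variables are nonnegative, and $\E(\sum_{u\ge t}\zeta_u\mid\F_t)=A_t$ for $t\ge1$. Let $\PP_u$ be the image of the measure $\zeta_u\,d\Q$ under the losing continuation of $\xi^u$. Then $\PP^*=\sum_{u=0}^T\PP_u$ is a probability measure.

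Under $\PP_u$, we have $R_t=0$ whenever $t+h>u$. So $R_t=0$ under $\PP^*$ if $t+h>T$. If $t+h\le T$ and $F\in\F_t$, then
\[
\E_{\PP^*}(R_t\one_F)=\E(A_{t+h}R_t\one_F)\le\E(A_t\one_F)=\sum_{u\ge t}\PP_u(F)\le\PP^*(F).
\]
Hence $\PP^*\in\Hy$, and in particular $\E_{\PP^*}(W_T^*)\le1$. On $\F_T$ we have $W_T^*\,d\PP_T=d\Q$, which already has mass one. It follows that $W_T^*\,d\PP^*=d\Q$, and so $\KL_T(\Q,\PP^*)=\E(\log W_T^*)$. Finally, Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
\E(\log E)\le\KL_T(\Q,\PP)
\end{equation}
for every e-value $E$ at time $T$ and every $\PP\in\Hy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\phi_N$ be the supremum of $\E(\log W_{N+1})$ over betting rules. Let $\bar\phi_N\ge\phi_N$ be the same supremum when the stakes at times $t\ge1$ may be $\G_t$-measurable. One rule can be wound up at time $N+1$ and another started, so $\phi_{N+N'}\ge\phi_N+\phi_{N'}$. By Fekete's lemma, $\phi_N/N\to\rho:=\sup_N\phi_N/N$.

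If $\E(\log^+R_1)<\infty$, Theorem \ref{thm:grow} gives (i) with $\rho_h=\rho$. Otherwise, staking $1/2$ at time $1$, if it is active, gives $\phi_N=\infty$ for $N\ge h$. Then (i) holds with $\rho_h=\rho=\infty$, by \eqref{eq:gibbs}.

\emph{The universal rule.} For each $k$, fix a countable algebra that generates the Borel sets of $\Xi^k$. A \emph{block rule} is specified by integers $N\ge h$, $m\ge0$ and $0\le j<N$, a rational $\eta\in(0,1)$, and fractions $\lambda_t(\xi_{1-m},\dots,\xi_t)$ for $1\le t\le N+1-h$. The fractions are rational-valued simple functions over these algebras, multiplied by the indicator that $t$ is active.

Blocks start at the times $u=1+m+j+iN$, $i\ge0$. In each block the rule sets aside the share $\eta$ of its cash and runs \eqref{eq:rec} on the rest, with the fractions shifted by $u-1$. It makes no other bets. The cash is then multiplied over the block by $G\circ\Theta^{u-1}$, where $G=\eta+(1-\eta)W_{N+1}$ and $W_{N+1}$ is generated by the unshifted fractions. Within the block, the cash stays above $\eta V_u$.

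There are countably many block rules. Let $V^\circ$ be a mixture that gives weight $1/2$ to the rule that never bets, and positive weight to each block rule. The mixture converges by \eqref{eq:Pi}, so it is a cash process, and $V^\circ\ge1/2$.

\emph{Lower bound.} Fix a block rule up to its offset $j$. By the ergodic theorem for $\Theta^N$, the limits
\[
L_j=\lim_{k\to\infty}k^{-1}\sum_{i<k}\log G\circ\Theta^{m+j+iN}
\]
exist almost surely in $(-\infty,\infty]$. By ergodicity of $\Theta$, their average over $j$ is $\E(\log G)$. Therefore
\[
\liminf_t t^{-1}\log V_t^\circ\ge\max_jL_j/N\ge\E(\log G)/N.
\]
If $\E(\log^+R_1)=\infty$, some block rule has $\E(\log G)=\infty$, and the proof is complete. Assume from now on that $\E(\log^+R_1)<\infty$.

Any $\G_t$-measurable fractions are almost sure limits of fractions of the kind allowed in block rules. The capital $W_{N+1}$ is continuous in the fractions, and $\eta\le G\le\Pi_{N+1}$. By dominated convergence, the supremum of $\E(\log G)$ for given $N$ and $\eta$ is at least $\bar\phi_N+\log(1-\eta)$. Thus $\liminf_t t^{-1}\log V_t^\circ\ge\sup_N\bar\phi_N/N$ almost surely. Since $\E(\log V_t^\circ)\le\phi_{t-1}$, Fatou's lemma shows that this supremum is at most $\rho$. Consequently
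\begin{equation}\label{eq:barphi}
\rho_h=\sup_N\bar\phi_N/N,\qquad\liminf_t t^{-1}\log V_t^\circ\ge\rho_h\quad\text{a.s.}
\end{equation}

\emph{Upper bound.} Fix $N\ge h$. Let $W^*$ be the maximizer in Lemma \ref{lem:num} for the filtration $(\G_t)$ and $T=N+1$, and let $\mathcal K$ be the corresponding class. Put $B=\max\{1,R_s:1-h<s<1\}$ and $H=BW^*$. Then $H$ is $\G_{N+1}$-measurable, and
\[
\E(\log H)\le N\rho_h+(h-1)\E(\log^+R_1).
\]
Take any betting rule and any $u\ge2-N$, and apply Lemma \ref{lem:back} with $T=u+N$. Cancelling the stakes after $T-h\ge u$ changes neither $W_T$ nor the quantities up to time $u$. Since $V_u+\sum_{u-h<s<u}a_s=W_u$, we obtain
\[
W_{u+N}\le W_u\,(B\circ\Theta^{u-1})\,\widetilde G,
\]
where $\widetilde G$ is a convex combination of $G_u,\dots,G_{u+h-1}$ with $\G_u$-measurable weights. Each $G_v$ can be produced from unit cash at time $u$ by waiting until $v$. Hence $\widetilde G\in\mathcal K\circ\Theta^{u-1}$, and Lemma \ref{lem:num} gives
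\[
\E\{W_{u+N}/(H\circ\Theta^{u-1})\mid\G_u\}\le W_u.
\]
Fix $0\le j<N$ and iterate over $u=1-j+iN$. For every rule and every $k$,
\[
\E\Big(W_{1-j+kN}\Big/\prod_{i<k}H\circ\Theta^{iN-j}\Big)\le1.
\]
Let $k(t)$ be the least $k$ with $1-j+kN\ge t$. By Corollary \ref{cor:class}, $E_t\le W_t$ for some rule depending on $t$. After cancelling its stakes beyond $t-h$, we have $W_t=W_{1-j+k(t)N}$. Markov's inequality and the Borel--Cantelli lemma give
\[
E_t\le t^2\prod_{i<k(t)}H\circ\Theta^{iN-j}\quad\text{eventually, a.s.}
\]
Take logarithms, divide by $t$, and apply the ergodic theorem for $\Theta^N$. Averaging the resulting bounds over $j$ yields $\limsup_t t^{-1}\log E_t\le\E(\log H)/N$. Letting $N\to\infty$ proves (iii). Together with \eqref{eq:barphi}, this proves (ii).

\emph{Rejection times.} The first claim in (iv) follows from (ii). Suppose that the second fails for some $0<r<1/\rho_h$. Then there are $\alpha_k\to0$, with $t_k=\lfloor r\log(1/\alpha_k)\rfloor$ strictly increasing, such that the events $F_k=\{\tau_{\alpha_k}\le t_k\}$ have probabilities bounded away from zero. Define e-values by $E_{t_k}=\one_{F_k}/\alpha_k$ and $E_t=1$ at other times. With positive probability, infinitely many $F_k$ occur, and then $\limsup_t t^{-1}\log E_t\ge1/r>\rho_h$. This contradicts (iii).
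\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
A single bet with fraction $\lambda_1^*$ gives $\bar\phi_h\ge\gamma$. So $\rho_h\ge\gamma/h$ by \eqref{eq:barphi}.

For $h\ge2$, put $\Lambda_k=\sum_{i<n}\ell_{k+ih}$. The split with fractions $\lambda_t^*$ has $W_{(n+1)h}=h^{-1}\sum_k\exp(\Lambda_k)$. By \eqref{eq:barphi},
\[
(n+1)h\rho_h\ge\E\{\max(\Lambda_1,\Lambda_2)\}-\log h=n\gamma+\tfrac12\E|\Lambda_1-\Lambda_2|-\log h.
\]
If $h\rho_h=\gamma$, this is \eqref{eq:tight}.

Finally, summing over the two outcomes shows that $\E\{(1+\lambda_tX_t)/(1+\lambda_t^*X_t)\mid\G_t\}\le1$. Along each residue class, the products of these ratios form a nonnegative supermartingale, which is almost surely bounded. The last claim follows from the ergodic theorem for $\Theta^h$ and $\gamma\ge0$.
\end{proof}

\subsection{Proofs in Section \ref{sec:dm}}

\begin{proof}[Proof of Theorem \ref{thm:path}]
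Put $k=(h-1)\beta\le1/4$, and let $x_t=0$ for $t\le0$. We have $W_{t+h}=W_{t+h-1}+x_tW_t$. Therefore
\[
r_t:=\frac{W_{t+h}}{W_{t+h-1}}-1=x_tw_t,\qquad w_t:=\frac{W_t}{W_{t+h-1}}=\prod_{j=1}^{h-1}(1+r_{t-j})^{-1}.
\]
A product of at most $h-1$ factors $(1+r_s)^{-1}$ with $|r_s|\le2\beta$ lies in $[1-2k,(1-2k)^{-1}]$, hence within $4k\le1$ of $1$. By induction, $W_t>0$ and $|r_t|\le2|x_t|\le2\beta$ for all $t$, and
\[
|W_s/W_t-1|\le4k,\qquad t-h<s\le t.
\]
Since $X_t=-1$ is possible, $f_t\le\beta$. Thus $\sum_{t-h<s\le t}a_s\le2h\beta W_t\le W_t/2$. This proves feasibility and $V_t\ge W_t/2$.

Let $y_t=\sum_{j=1}^{h-1}x_{t-j}$, so that $|y_t|\le k$. Then
\[
1/w_t=1+\sum_{j=1}^{h-1}x_{t-j}W_{t-j}/W_t=1+y_t+z_t,\qquad|z_t|\le4k^2.
\]
It follows that $|w_t-1+y_t|=|(w_t-1)y_t+w_tz_t|\le12k^2$. We obtain
\begin{gather*}
|r_t-x_t+x_ty_t|\le12k^2|x_t|,\qquad\tfrac12|r_t^2-x_t^2|\le6k\beta|x_t|,\\
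|\log(1+r_t)-r_t+\tfrac12r_t^2|\le\tfrac23|r_t|^3\le6\beta^2|x_t|.
\end{gather*}
Hence $|\log(1+r_t)-x_t+x_t^2/2+x_ty_t|\le12(k+\beta)^2|x_t|=12h^2\beta^2|x_t|$. Now sum over $t\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Write $\rho=\rho_h(\varepsilon)$, and note that $X_t^\varepsilon=\varepsilon m_t+(1+\varepsilon m_t)U_t$.

\emph{Lower bound.} Theorem \ref{thm:path} is a pathwise statement, so it applies to $f_t=\varepsilon g_t$ for $g\in\mathcal C$, with $\beta=O(\varepsilon)$. Take expectations, divide by $n$, and let $n\to\infty$. By \eqref{eq:barphi},
\[
\rho\ge\varepsilon^2\{\E(gm_0)-\sigma^2(g)/2\}-O(\varepsilon^3).
\]
So $\liminf\rho/\varepsilon^2\ge I$. For the upper bound we may assume $I<\infty$. Constants $C$ below depend neither on $\varepsilon$ nor on $N$.

\emph{Step 1: a dual variable.} Following \citet{Gordin}, decompose $U_s=\sum_{t=s}^{s+h-1}u_{s,t}$ into the bounded martingale differences $u_{s,t}=\E(U_s\mid\G_{t+1})-\E(U_s\mid\G_t)$. Define a bounded linear operator on $L^2(\G_0)$ by
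\[
Lg=\sum_{-h<s\le0}g_su_{s,0}.
\]
Orthogonality of martingale differences and stationarity give $\|Lg\|_2^2=\sigma^2(g)$. Rescaling $g$ in the definition of $I$ shows that $\E(gm_0)\le\sqrt{2I}\,\|Lg\|_2$ on $\mathcal C$.

Apply the minimax theorem to the bilinear function $\E(D\,Lg)-\E(gm_0)$, with $g$ in the convex cone $\mathcal C$ and $D$ in the weakly compact ball of radius $\sqrt{2I}$ in $L^2$. It yields a $D$ with
\begin{equation}\label{eq:dual}
\|D\|_2^2\le2I,\qquad\E(gm_0)\le\E(D\,Lg)\quad\text{for all }g\in\mathcal C.
\end{equation}

\emph{Step 2: the growth of an optimal rule.} The rate $\rho$ is finite because the $R_t$ are bounded. By \eqref{eq:barphi}, choose $N=N(\varepsilon)\ge h$ with $\bar\phi_N/N\ge\rho-\varepsilon^3$. Take $\G_t$-measurable stakes that attain $\bar\phi_N$ and vanish outside $\{1,\dots,N+1-h\}$. Value the open bets at their conditional means:
\[
M_t=1+\sum_{s<t}a_s\E(X_s^\varepsilon\mid\G_t)\ge V_t\ge a_t.
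\]
Then $M_1=1$, $M_{N+1}=W_{N+1}>0$, and $\E(M_{t+1}\mid\G_t)=M_t+\varepsilon m_ta_t$. So $M_t=0$ would force $M_{t+1}=0$, and all $M_t$ are positive almost surely.

Put $f_t=a_t/M_t\in[0,1]$ and $r_t=M_{t+1}/M_t-1$, both zero for $t\le0$. We have
\begin{equation}\label{eq:r}
r_t=\varepsilon m_tf_t+\sum_{t-h<s\le t}f_s(1+\varepsilon m_s)\frac{M_s}{M_t}u_{s,t},\qquad\E(r_t\mid\G_t)=\varepsilon m_tf_t.
\end{equation}
Write $\av(z)=N^{-1}\sum_{t=1}^N\E(z_t)$, $\psi(x)=x-\log(1+x)\ge0$, and $\Psi=\av\{\psi(r)\}$. Define the averaged weight $g=N^{-1}\sum_{t=1}^Nf_t\circ\Theta^{-t}$, which is in $\mathcal C$ and bounded by $1$. Then $\E(g)=\av(f)$, and
\begin{equation}\label{eq:growth}
0\le\bar\phi_N/N=\varepsilon\E(gm_0)-\Psi.
\end{equation}
With $\Lambda_t=\sum_{t-h<s\le t}f_su_{s,t}$, and because $f_s=0$ outside $\{1,\dots,N+1-h\}$, we have exactly
\begin{equation}\label{eq:Lg}
Lg=N^{-1}\sum_{t=1}^N\Lambda_t\circ\Theta^{-t}.
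\end{equation}

\emph{Step 3: linearization.} Let $r'_t=r_t$ if $|r_s|\le1/2$ for all $t-h<s\le t$, and let $r'_t=0$ otherwise. Put $\eta_t=\Lambda_t-r'_t$. We claim that
\[
|\eta_t|\le C\Big(\sum_{t-h<s\le t}f_s\Big)\Big\{\varepsilon+\sum_{t-h<s\le t}\min(|r_s|,1)\Big\}.
\]
In the first case this follows from \eqref{eq:r} and $M_s/M_t=\prod_{i=s}^{t-1}(1+r_i)^{-1}$. In the second case $\eta_t=\Lambda_t$, and the last factor is at least $1/2$. Since $\min(|x|,1)^2\le C\psi(x)$ and $f_s^2\le f_s\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:eta}
\av(\eta^2)\le C(\varepsilon^2+\Psi),\qquad\av|\eta|\le C\{\E(g)\}^{1/2}(\varepsilon^2+\Psi)^{1/2}.
\end{equation}
By \eqref{eq:Lg} and convexity, $\|Lg\|_2^2\le\av(\Lambda^2)\le C(\varepsilon^2+\Psi)$. Then \eqref{eq:dual} and \eqref{eq:growth} give $\Psi\le C\varepsilon(\varepsilon^2+\Psi)^{1/2}$. Hence $\Psi=O(\varepsilon^2)$ and $\|Lg\|_2\to0$.

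Let $g^*\in\mathcal C$ be a weak limit point of $g$ as $\varepsilon\to0$. Then $Lg^*=0$. Moreover, $\E(g^*m_0)\ge0$ by \eqref{eq:growth} and $\E(g^*m_0)\le0$ by \eqref{eq:dual}. The assumption of the theorem forces $g^*=0$. So $\E(g)\to0$, and \eqref{eq:eta} becomes
\[
\av(\eta^2)=O(\varepsilon^2),\qquad\av|\eta|=o(\varepsilon).
\]

\emph{Step 4: conclusion.} Let $D_t=D\circ\Theta^t$. For every $K$,
\[
\av|D\eta|\le K\av|\eta|+\|D\one(|D|>K)\|_2\,\{\av(\eta^2)\}^{1/2},
\]
so $\av|D\eta|=o(\varepsilon)$. Put $\chi(y)=\max_{|x|\le1/2}\{xy-\psi(x)\}$. Then $0\le\chi(y)\le Cy^2$, and $\chi(y)\sim y^2/2$ as $y\to0$. Combining \eqref{eq:dual}, \eqref{eq:growth}, \eqref{eq:Lg} and $\psi(r'_t)\le\psi(r_t)$, we find
\[
\bar\phi_N/N\le\varepsilon\av(D\Lambda)-\Psi\le\av\{\varepsilon Dr'-\psi(r')\}+o(\varepsilon^2)\le\E\{\chi(\varepsilon D)\}+o(\varepsilon^2).
\]
By dominated convergence, $\varepsilon^{-2}\E\{\chi(\varepsilon D)\}\to\|D\|_2^2/2\le I$. Hence $\limsup\rho/\varepsilon^2\le I$.
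\end{proof}

\subsection{Proof of Theorem \ref{thm:iid}}
Write $\mu=\E(X_1)=\pi/\kappa-1$, $b=1/\kappa-1$ and $S_n=X_1+\dots+X_n$. Note that $\lambda^*=\mu/b$.

\begin{proof}[Proof of (i)]
Let $\lambda=\lambda^*$ and $t>h$. Put $w=\lambda R_{t-h}/(1+\lambda X_{t-h})\in[0,1]$. This variable is a function of $Y_t$, so it is independent of $(V_{t-1},V_{t-h})$. Its mean is $\pi\cdot\lambda/\pi=\lambda$. By \eqref{eq:rec},
\[
V_t=(1+\lambda X_{t-h})\{(1-w)V_{t-1}+wV_{t-h}\}.
\]
Concavity of the logarithm shows that $v_t=\E(\log V_t)$ satisfies
\[
v_t\ge\gamma+(1-\lambda)v_{t-1}+\lambda v_{t-h}.
\]
The claimed lower bound for $v_t$ satisfies this relation with equality. It holds for $t\le h$, where $v_t=(t-1)\log(1-\lambda)$. By induction it holds for all $t$, and the lower bound on $\rho_h$ follows.

Independent outcomes with success probability $\kappa$ define a law in $\Hy$, so $\rho_h\le\gamma$. Next, for any rule and $t\ge h$,
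\[
W_{t+h}=W_t+\sum_{t-h<s\le t}a_sX_s.
\]
The stakes here are functions of $\xi^t$ with sum at most $W_t$, and the $X_s$ are i.i.d.\ and independent of $\xi^t$. By concavity and symmetry, equal stakes maximize the conditional expectation of $\log W_{t+h}$. Therefore
\begin{equation}\label{eq:batch}
\rho_h\le h^{-1}\max_{0\le f\le1/h}\E\{\log(1+fS_h)\}.
\end{equation}
By Jensen's inequality, this is at most $h^{-1}\log(1+\mu)$.
\end{proof}

\begin{proof}[Proof of (ii)]
All estimates are uniform in $h$ as $\mu\to0$. We have $\operatorname{var}(X_1)=b+O(\mu)$ and $\gamma\sim\mu^2/(2b)$. Put $f_h=\min(\lambda^*,1/h)$ and
\[
\Gamma=\max_{0\le f\le1/h}(f\mu-f^2b/2)=f_h\mu-f_h^2b/2=\frac{\mu^2}{2b}\Phi(h\lambda^*).
\]
Then $\Gamma\ge f_h\mu/2$, and we must show that $\rho_h/\Gamma\to1$.

\emph{Upper bound.} Let $f$ attain the maximum in \eqref{eq:batch}. There is a $c>0$ with $\log(1+x)\le x-cx^2$ on $[-1,b]$. As the maximum is nonnegative, this gives $f=O(\mu)$, and so $f=O(f_h)$. Because $hf\le1$,
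\[
h^{-1}\E\{(fS_h)^3\}=O(f^3+f^2\mu+f\mu^3)=O(f_h\mu^2).
\]
The inequality $\log(1+x)\le x-x^2/2+x^3/3$ now yields $\rho_h\le\Gamma+O(f_h\mu^2)=\Gamma\{1+O(\mu)\}$.

\emph{Lower bound.} Fix $\eta\in(0,1/2)$ and $K\in\mathbb N$; implied constants may depend on them. Put $f=(1-2\eta)f_h$ and $n=Kh$. At times $t\le n$, stake the amount $f$ as long as $\min_{s\le t}W_s\ge1-\eta$, and stake nothing afterwards. Since $hf\le1-2\eta$, the cash left after each stake is at least $\eta$. So the stakes are feasible and $W_{n+h}\ge\eta$.

Let $x=fS_n$ and $F=\{\min_{k\le n}fS_k<-\eta\}$. Outside $F$, we have $W_{n+h}=1+x$ and $x\ge-1/2$, so $\log W_{n+h}\ge x-x^2/2-|x|^3$. On $F$, we have $\log W_{n+h}\ge\log\eta$, while $x-x^2/2-|x|^3\le1/2$ always. Thus
\[
\E(\log W_{n+h})\ge\E(x-x^2/2-|x|^3)-\{1/2+\log(1/\eta)\}\,\Q(F).
\]
Put $\delta=nf\mu$. Then $\delta\le K\mu\to0$ and $nf^2=O(\delta)$. The fourth moment of $S_n-n\mu$ is $O(n^2)$. Hence $\E|x|^3=O(\delta^{3/2})$, and Doob's inequality gives $\Q(F)=O(n^2f^4)=O(\delta^2)$. Also $\E(x)=\delta$ and $\E(x^2)=nf^2b+o(\delta)$. By concavity of $f\mapsto f\mu-f^2b/2$,
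\[
\E(\log W_{n+h})\ge n(f\mu-f^2b/2)-o(\delta)\ge n\Gamma\{1-2\eta-o(1)\}.
\]
By \eqref{eq:barphi}, $\rho_h\ge\E(\log W_{n+h})/(n+h)$. Therefore
\[
\liminf_{\mu\to0}\ \inf_{h\ge1}\frac{\rho_h}{\Gamma}\ge\frac{(1-2\eta)K}{K+1}.
\]
Let $K\to\infty$ and $\eta\to0$.
\end{proof}

\end{document}
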